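\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Ramanujan-type formulas and the residue theorem]{Ramanujan-type coefficient formulas and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

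\begin{abstract}
Extending identities of Hardy and Ramanujan, Bringmann and Kane expressed the Fourier coefficients of negative weight meromorphic modular forms with a pole of order at most three at an elliptic point as sums over ideals. They later removed the bound on the order by means of polar harmonic Maass forms. We give a short proof, with explicit constants, which treats all orders at once. It consists of one application of the residue theorem and one binomial expansion. The same argument covers products with powers of $E_2$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The Fourier coefficients of a modular form of negative weight are determined by its poles. For poles in the upper half-plane $\H$, this principle leads to rapidly convergent formulas, many of which were found by Ramanujan. The aim of this paper is to derive the general formula of this kind in a few lines.

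Hardy and Ramanujan \cite{HR} treated forms with a simple pole, their main example being the reciprocal of the Eisenstein series $E_6$. Further identities recorded by Ramanujan were proved with the Circle Method, by Bialek \cite{Bi} (see also \cite{BeBi}) for simple poles and by Berndt, Bialek, and Yee \cite{BeBiYe} for double poles. Petersson \cite{Pe} constructed all meromorphic forms of negative weight from Poincar\'e series in two variables. Starting from his classification, Bringmann and Kane \cite{BK1} showed that the known identities follow a single pattern, which persists for triple poles. In \cite{BK2} they extended this to poles of any order.

We now describe the pattern. Write $z=x+iy\in\H$, $q:=e^{2\pi iz}$, and $\rho:=e^{\pi i/3}$. For $\zz\in\H$, put $\zz_2:=\im(\zz)$ and let $\omega_\zz$ be the order of the stabilizer of $\zz$ in $\PSL_2(\Z)$, so that $\omega_i=2$ and $\omega_\rho=3$. Given coprime integers $c,d$, we always write
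\[
\gamma:=c\zz+d,\qquad M:=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z).
\]
The choice of $a,b$ affects $Mz$ only by an integer. For $\zz\in\{i,\rho\}$, the ring $\Z[\zz]$ is a principal ideal domain. Its \emph{primitive} ideals, those divisible by no rational integer greater than $1$, are therefore the ideals $\bb=(\gamma)$, and their norm is $N(\bb)=|\gamma|^2$. For $2\omega_\zz\mid k$, set\footnote{This is the real part of $A_k(\bb,n)$ from \cite[Section 2.2]{BK1}. The formula for it at $\rho$ which is displayed there in terms of an arctangent is to be read with $\bb=(c\rho^2+d)$, of norm $c^2-cd+d^2$. We check in the proof of Proposition \ref{prop:ideals} that $C_k(\bb,n)$ does not depend on the generator of $\bb$.}
\[
C_k(\bb,n):=\cos\big(2\pi n\re(M\zz)+k\arg(\gamma)\big)
\]
and, for $\ell,r\in\N_0$,
\[
F_{k,\ell,r}(q):=\sum_{n=0}^\infty\;\sideset{}{^*}\sum_{\bb\subseteq\Z[\zz]}\frac{C_k(\bb,n)}{N(\bb)^{\frac k2-\ell}}\,n^r e^{\frac{2\pi n\zz_2}{N(\bb)}}q^n.
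\]
Here the star restricts the sum to primitive ideals, and $0^0:=1$. If $k-2\ell\geq4$, which is always the case below, then the double series converges absolutely for $y>\zz_2$. In this notation, the formula of Hardy and Ramanujan reads $1/E_6=2E_4(i)^{-2}F_{8,0,0}$.

Let $\mathcal M_{\zz,\nu}$ consist of the meromorphic modular forms of negative weight on $\SL_2(\Z)$ which have poles of order at most $\nu$ on the orbit of $\zz$ and are holomorphic elsewhere, including at $i\infty$. We write the weight of such a form $F$ as $2-m$, where $m\geq4$ is even, and record its principal part through the numbers
\begin{equation}\label{eqn:beta}
\beta_j:=-2\pi i\Res_{z=\zz}\Big(F(z)(1-X)^mX^j\Big),\qquad\text{where } X=X(z):=\frac{z-\zz}{z-\overline{\zz}}.
\end{equation}
Clearly $\beta_j=0$ for $j\geq\nu$. The main theorem of \cite{BK1}, Theorem 1.1 there, is the case $\nu=3$ of the first assertion below.

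\begin{theorem}\label{thm:main}
Let $\zz\in\{i,\rho\}$, $\nu\in\N$, and $F\in\mathcal M_{\zz,\nu}$. For $y>\zz_2$, the Fourier expansion of $F$ is a finite linear combination of the series $F_{k,\ell,r}$ with $k\in2\omega_\zz\N$ and $\ell,r\in\N_0$. More precisely, if $F$ has weight $2-m$, then
\begin{equation}\label{eqn:main}
F(z)=\sum_{\substack{\ell,r\geq0,\ \ell+r<\nu\\ 2\omega_\zz\mid m+2\ell+2r}}\beta_{\ell+r}\binom{m+\ell+r-1}{\ell}\frac{(4\pi\zz_2)^r}{r!}\,F_{m+2\ell+2r,\ell,r}(q).
\end{equation}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item Our contribution is the proof. The statement for arbitrary $\nu$ is \cite[Theorem 1.1]{BK2}, where the constants are expressed through the coordinates of $F$ in a certain basis.

\item Both earlier proofs first rebuild $F$ from two-variable Poincar\'e series. In \cite{BK1} this requires Petersson's classification \cite[Satz 3]{Pe}, followed by an auxiliary family of non-holomorphic Poincar\'e series and a separate calculation for each order of the pole. In \cite{BK2} it requires a basis of polar harmonic Maass forms, iterated raising operators, and the expansions from \cite{BK1}. Here $F$ is never rebuilt. We obtain its $n$th coefficient directly as a single residue. The only facts that we quote are the residue theorem on the modular curve, the convergence of the Eisenstein series, and the description of the ideals and units of $\Z[i]$ and $\Z[\rho]$.

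\item The ingredients are classical. Multiplying by a form of complementary weight and taking residues is the usual duality argument. Pribitkin and Williams \cite{PW} used this duality for a short proof of Rademacher's formula for the partition function, where the pole is at the cusp, and theirs is the closest model for our approach. The resulting expression for the coefficients through derivatives of Poincar\'e series (Proposition \ref{prop:residue}) is in substance due to Petersson; see \cite[(4b.9)]{Pe} and the remarks after \cite[Theorem 1.1]{BK1}. The coordinate $X$ is also his. The passage to ideals (Proposition \ref{prop:ideals}) follows the idea of \cite[Proposition 2.1]{BK1}. We prove both propositions in full.
\end{enumerate}
\end{remarks}

For poles of small order, only the leading Laurent coefficient of $F$ is needed. The next statement contains all of the identities in \cite[Corollary 1.2]{BK1}.

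\begin{corollary}\label{cor:explicit}
In Theorem \ref{thm:main}, suppose that $\nu\leq\omega_\zz$ and $\lambda:=\lim_{z\to\zz}(z-\zz)^\nu F(z)\neq0$. Then $k:=m+2\nu-2$ is divisible by $2\omega_\zz$ and, for $y>\zz_2$,
\[
F(z)=-\frac{2\pi i\lambda}{(2i\zz_2)^{\nu-1}}\sum_{r=0}^{\nu-1}\binom{m+\nu-2}{\nu-1-r}\frac{(4\pi\zz_2)^r}{r!}\,F_{k,\nu-1-r,r}(q).
\]
\end{corollary}

A small change in the proof gives the corresponding result for quasi-modular forms. It is \cite[Theorem 1.3]{BK1} for $\nu\leq2$ and \cite[Theorem 1.2]{BK2} in general.

\begin{theorem}\label{thm:quasi}
Let $\zz\in\{i,\rho\}$ and $\nu,p\in\N$, and let $F\in\mathcal M_{\zz,\nu}$ have weight $2-m$ with $m\geq4+2p$. For $y>\zz_2$, the Fourier expansion of $E_2^pF$ is a finite linear combination of the series $F_{k,\ell,r}$ with $k\in2\omega_\zz\N$ and $\ell,r\in\N_0$.
\end{theorem}

In Section \ref{sec:poincare}, we write each Fourier coefficient as a residue and convert sums over coprime pairs into sums over ideals. Section \ref{sec:main} evaluates the residue, which proves Theorem \ref{thm:main}. The last two sections, which are not needed for that theorem, contain the proofs of Theorem \ref{thm:quasi} and Corollary \ref{cor:explicit}.

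\section{Classical Poincar\'e series}\label{sec:poincare}

\subsection{Fourier coefficients as residues}
For even $m\geq4$ and $n\in\N_0$, consider the Poincar\'e series
\[
P_n(z):=\frac12\sum_{(c,d)=1}\frac{e^{-2\pi inMz}}{(cz+d)^m}.
\]

\begin{proposition}\label{prop:residue}
Let $F$ be a meromorphic modular form of weight $2-m$ whose expansion at $i\infty$ is $\sum_{n\geq0}a_F(n)q^n$. Then
\[
a_F(n)=-2\pi i\sum_{\zz\in\SL_2(\Z)\backslash\H}\frac1{\omega_\zz}\Res_{z=\zz}\big(F(z)P_n(z)\big).
\]
\end{proposition}

\begin{proof}
The pairs $(0,\pm1)$ contribute $q^{-n}$ to $P_n$. If $c\neq0$, then $\im(Mz)=y/|cz+d|^2\leq1/y$, so the summand is at most $e^{2\pi n/y}|cz+d|^{-m}$ in absolute value. As for the Eisenstein series, $\sum_{c\neq0}|cz+d|^{-m}$ converges locally uniformly, and it tends to $0$ uniformly in $x$ as $y\to\infty$. Hence $P_n$ converges absolutely and locally uniformly to a holomorphic function on $\H$ of weight $m$, and $P_n-q^{-n}$ vanishes at $i\infty$. In other words,
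\[
P_n(z)=q^{-n}+O(q).
\]

It follows that $FP_n$ is a meromorphic modular form of weight $2$ with constant term $a_F(n)$. Thus $F(z)P_n(z)\,dz$ defines a meromorphic differential on the compact Riemann surface $\SL_2(\Z)\backslash\H\cup\{i\infty\}$, and its residues add up to zero. Its residue at the cusp is $a_F(n)/(2\pi i)$, because $dz=dq/(2\pi iq)$. Its residue at the image of $\zz$ is $\omega_\zz^{-1}\Res_{z=\zz}(FP_n)$, because the projection from $\H$ has ramification index $\omega_\zz$ at $\zz$.
\end{proof}

\subsection{Sums over ideals}
For $\zz\in\H$, $n,\ell\in\N_0$, and even $k\geq2\ell+4$, define
\[
S_{k,\ell}(n):=\frac1{2\omega_\zz}\sum_{(c,d)=1}\frac{|\gamma|^{2\ell}}{\gamma^k}e^{-2\pi inM\zz}.
\]
This converges absolutely by the estimate just used. At the elliptic points it gives the coefficients of $F_{k,\ell,r}$.

\begin{proposition}\label{prop:ideals}
For $\zz\in\{i,\rho\}$, $r\in\N_0$, and $y>\zz_2$, we have
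\[
\sum_{n=0}^\infty n^rS_{k,\ell}(n)q^n=\begin{cases}F_{k,\ell,r}(q)&\text{if }2\omega_\zz\mid k,\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
The numbers $\gamma$ run through all generators of all primitive ideals $\bb$. Since $\im(M\zz)=\zz_2/N(\bb)$, the summand in $S_{k,\ell}(n)$ equals
\[
N(\bb)^{\ell-\frac k2}e^{\frac{2\pi n\zz_2}{N(\bb)}}e^{-i\theta},\qquad\text{where }\theta:=2\pi n\re(M\zz)+k\arg(\gamma).
\]
Put $t:=\zz+\overline\zz\in\{0,1\}$, so that $\zz^2=t\zz-1$. The matrix $U:=\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$ fixes $\zz$, and replacing $M$ by $MU$ replaces $\gamma$ by $\zz\gamma$. This multiplies the summand by $\zz^{-k}$. The unit group of $\Z[\zz]$ is generated by $\zz$ and has order $2\omega_\zz$. Hence the $2\omega_\zz$ summands belonging to $\bb$ add up to zero if $2\omega_\zz\nmid k$, and they are all equal if $2\omega_\zz\mid k$.

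In the latter case $e^{-i\theta}$ depends only on $\bb$ and $n$. Replacing $M$ by $\left(\begin{smallmatrix}a&-b-ta\\-c&d+tc\end{smallmatrix}\right)\in\SL_2(\Z)$ turns $\gamma$ into $\overline\gamma$ and $M\zz$ into $-\overline{M\zz}$, and so turns $e^{-i\theta}$ into $e^{i\theta}$. Averaging over the involution $\bb\mapsto\overline\bb$, we may therefore replace $e^{-i\theta}$ by $\cos(\theta)=C_k(\bb,n)$.
\end{proof}

\section{Poles of any order and the proof of Theorem \ref{thm:main}}\label{sec:main}

To evaluate the residue in Proposition \ref{prop:residue}, we expand each summand of $P_n$ in the coordinate $X$ from \eqref{eqn:beta}. Note that $|X|<1$ on $\H$.

\begin{lemma}\label{lem:expand}
For $z,\zz\in\H$, we have
\[
\frac{e^{-2\pi inMz}}{(cz+d)^m}=(1-X)^m\sum_{\ell,r\geq0}\binom{m+\ell+r-1}{\ell}\frac{(4\pi n\zz_2)^r}{r!}\,X^{\ell+r}\,\frac{|\gamma|^{2\ell}}{\gamma^{m+2\ell+2r}}e^{-2\pi inM\zz}.
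\]
\end{lemma}

\begin{proof}
Put $u:=\overline\gamma/\gamma=|\gamma|^2/\gamma^2$. From $z=(\zz-\overline\zz X)/(1-X)$ we get
\begin{equation}\label{eqn:disc}
cz+d=\gamma\,\frac{1-uX}{1-X},\qquad Mz-M\zz=\frac{z-\zz}{\gamma(cz+d)}=\frac{2i\zz_2X}{\gamma^2(1-uX)}.
\end{equation}
The exponential series now gives
\[
\frac{e^{-2\pi inMz}}{(cz+d)^m}=(1-X)^m\,\frac{e^{-2\pi inM\zz}}{\gamma^m}\sum_{r\geq0}\frac{(4\pi n\zz_2X)^r}{r!\,\gamma^{2r}}(1-uX)^{-m-r}.
\]
It remains to insert the binomial series $(1-uX)^{-m-r}=\sum_{\ell\geq0}\binom{m+\ell+r-1}{\ell}(uX)^\ell$. The double series converges absolutely since $|uX|<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:residue}, we have $a_F(n)=-\frac{2\pi i}{\omega_\zz}\Res_{z=\zz}(FP_n)$. The series $P_n$ converges uniformly on a small circle around $\zz$, so the residue may be taken term by term. In each term we insert Lemma \ref{lem:expand}. Only the powers $X^{\ell+r}$ with $\ell+r<\nu$ contribute, and the definitions of $\beta_j$ and $S_{k,\ell}$ give
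\begin{equation}\label{eqn:coeff}
a_F(n)=\sum_{\ell+r<\nu}\beta_{\ell+r}\binom{m+\ell+r-1}{\ell}\frac{(4\pi\zz_2)^r}{r!}\,n^rS_{m+2\ell+2r,\ell}(n).
\end{equation}
Every pole $M\zz$ of $F$ has imaginary part $\zz_2/|\gamma|^2\leq\zz_2$, so $F(z)=\sum_{n\geq0}a_F(n)q^n$ for $y>\zz_2$. Multiplying \eqref{eqn:coeff} by $q^n$, summing over $n$, and applying Proposition \ref{prop:ideals}, we obtain \eqref{eqn:main}.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The derivation of \eqref{eqn:coeff} does not use that $\zz$ is an elliptic point. If $F$ has weight $2-m<0$, is holomorphic at $i\infty$, and has arbitrary poles in $\H$, then $a_F(n)$ is the sum of the right-hand sides of \eqref{eqn:coeff} over its inequivalent poles $\zz$.
\item Lemma \ref{lem:expand} amounts to the classical generating function of the Laguerre polynomials $L_j^{(m-1)}$, evaluated at $-4\pi n\im(M\zz)$. For expansions of cusp forms and Poincar\'e series in the coordinate $X$, see \cite{IO,OR}.
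\end{enumerate}
\end{remarks}

\section{Powers of $E_2$ and the proof of Theorem \ref{thm:quasi}}\label{sec:quasi}

To treat $E_2^pF$, we build the Poincar\'e series from $E_2^pq^{-n}$ instead of $q^{-n}$. The only additional input is the transformation law
\[
E_2(Mz)=(cz+d)^2\phi_{c,d}(z),\qquad\text{where }\phi_{c,d}(z):=E_2(z)+\frac{6}{\pi i}\cdot\frac{c}{cz+d}.
\]

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Put $\mu:=m-2p\geq4$ and
\[
\widetilde P_n(z):=\frac12\sum_{(c,d)=1}E_2^p(Mz)\frac{e^{-2\pi inMz}}{(cz+d)^m}=\frac12\sum_{(c,d)=1}\phi_{c,d}^p(z)\frac{e^{-2\pi inMz}}{(cz+d)^{\mu}}.
\]
Since $|\phi_{c,d}(z)|\leq|E_2(z)|+\frac6{\pi y}$, the estimate in the proof of Proposition \ref{prop:residue} applies to the second sum. It yields absolute and locally uniform convergence, as well as $\widetilde P_n=E_2^pq^{-n}+O(q)$. The first sum shows that $\widetilde P_n$ has weight $m$. Thus $F\widetilde P_n$ has weight $2$, and its constant term is the $n$th coefficient of $E_2^pF$. By the residue theorem, as before, this coefficient equals $-\frac{2\pi i}{\omega_\zz}\Res_{z=\zz}(F\widetilde P_n)$.

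We again take the residue term by term. By \eqref{eqn:disc} and $2i\zz_2c=\gamma(1-u)$,
\[
\frac{c}{cz+d}=\frac{(1-u)(1-X)}{2i\zz_2(1-uX)}.
\]
Therefore $\phi_{c,d}^p(z)=\sum_{j\geq0}Q_j(u)X^j$, with polynomials $Q_j$ that do not depend on $c$, $d$, or $n$. We multiply this by the expansion in Lemma \ref{lem:expand}, with $\mu$ in place of $m$, and recall that $u=|\gamma|^2/\gamma^2$. Only powers of $X$ below $\nu$ affect the residue. Hence the contribution of $(c,d)$ is a finite linear combination, with coefficients independent of $c$, $d$, and $n$, of the quantities
\[
n^r\frac{|\gamma|^{2\ell}}{\gamma^{\mu+2\ell+2r}}e^{-2\pi inM\zz}\qquad(\ell,r\in\N_0).
\]
Summing over $(c,d)$, we find that the $n$th coefficient of $E_2^pF$ is a fixed finite linear combination of the numbers $n^rS_{\mu+2\ell+2r,\ell}(n)$. Since $E_2^pF$ is holomorphic for $y>\zz_2$, the theorem follows from Proposition \ref{prop:ideals}.
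\end{proof}

\section{Examples and the proof of Corollary \ref{cor:explicit}}\label{sec:examples}

We finish by specializing \eqref{eqn:main} and comparing the outcome with the known identities.

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
With $U$ as in the proof of Proposition \ref{prop:ideals}, we have $F(Uz)=z^{2-m}F(z)$ and $Uz-\zz=(z-\zz)/(\zz z)$. Comparing leading Laurent coefficients at $\zz$ gives $\zz^{2\nu}=\zz^{2-m}$, that is, $2\omega_\zz\mid k$. As $\nu\leq\omega_\zz$, the conditions of summation in \eqref{eqn:main} now reduce to $\ell+r=\nu-1$. Finally, \eqref{eqn:beta} gives $\beta_{\nu-1}=-2\pi i\lambda(2i\zz_2)^{1-\nu}$.
\end{proof}

For quotients of Eisenstein series, $\lambda$ is found from
\[
E_4'(\rho)=-\frac{2\pi i}{3}E_6(\rho),\qquad E_6'(i)=-\pi iE_4^2(i).
\]
These follow from Ramanujan's equations $E_4'=\frac{2\pi i}{3}(E_2E_4-E_6)$ and $E_6'=\pi i(E_2E_6-E_4^2)$ \cite[(30)]{Ra}. Writing Corollary \ref{cor:explicit} as $F=D^{-1}\sum_{r}c_rF_{k,\nu-1-r,r}$, we obtain the following values.
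\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
F&\zz&\nu&k&D&c_0&c_1&c_2\\
\hline\hline
1/E_6&i&1&8&E_4^2(i)&2&&\\
E_4^2/E_6^2&i&2&8&E_4^2(i)&6/\pi&4&\\
E_4/E_6^2&i&2&12&E_4^3(i)&10/\pi&4&\\
1/E_6^2&i&2&16&E_4^4(i)&14/\pi&4&\\
E_6/E_4^2&\rho&2&6&E_6(\rho)&6\sqrt3/\pi&9&\\
1/E_4^2&\rho&2&12&E_6^2(\rho)&15\sqrt3/\pi&9&\\
E_6/E_4^3&\rho&3&12&E_6^2(\rho)&81/\pi^2&81\sqrt3/(2\pi)&27/2\\
1/E_4^3&\rho&3&18&E_6^3(\rho)&945/(4\pi^2)&135\sqrt3/(2\pi)&27/2\\
\hline
\end{array}
\]
The first row is the formula of Hardy and Ramanujan \cite{HR}, and the second was proved by Berndt, Bialek, and Yee \cite{BeBiYe}. The other six agree with the tables in \cite[Section 5.4]{BK1}, except that the entry $k=12$ for $E_6/E_4^2$ in the arXiv version of that paper should read $k=6$.

\end{document}
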